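# A polynomial time knot polynomial, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof, without computer algebra, of the theorem of Bar-Natan and van der Veen that their polynomial time knot polynomial $Z_0$ is a knot invariant.

## 1 Introduction

In [1] Bar-Natan and van der Veen defined a strong knot invariant $Z_0$ by an explicit matrix formula. To prove invariance they built a tangle invariant from normally ordered exponentials in the $q$-Weyl algebra and checked the Reidemeister moves in Mathematica. We show that linear algebra on the diagram is enough. Each crossing turns out to contribute the difference of two values of one quadratic form, taken just before and just after the crossing. Under Reidemeister moves these differences telescope, apart from one quadratic identity that takes a line to check.

The paper is organized as follows. In Section 2 we rewrite $Z_0$ as a sum of such differences. Section 3 treats the Reidemeister moves and Section 4 the Alexander polynomial. In Section 5 we deduce integrality and the running time, and compare $Z_0$ with the perturbed Alexander invariant. We first recall the definition and state the theorem.

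### 1.1 The knot invariant

Draw an oriented knot $K$ as a long knot diagram that agrees with the upward $y$-axis outside a compact set. We take the diagram to be *upright*: both strands point upward at every crossing. A *cuap* is a point where the tangent points to the right. Cuaps are assumed nondegenerate, and have sign $+1$ at a minimum and $-1$ at a maximum. Crossings have their usual signs.

Label the overpasses, underpasses and cuaps $1,\dots,n$ in order along the knot. We write $X^\sigma_{i,j}$ for a crossing of sign $\sigma$ with overpass $i$ and underpass $j$, and $u^\sigma_k$ for a cuap. **At a crossing of sign $\sigma$ we always put $T=t^\sigma$.**

Let $E_{ab}$ be the $n\times n$ matrix units. We write $M_{ab}$ for the entry called $M^a_b$ in [1]. Define

$$Q=\sum_{X^\sigma_{i,j}}\sigma t^{\frac\sigma2}(E_{jj}-E_{ij}),\qquad W=\sum_{a<b}E_{ab},\qquad c=\prod_{X^\sigma_{i,j},\,u^\sigma_k}t^{-\sigma},$$

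$$B=I-(t^{\frac12}-t^{-\frac12})WQ,\qquad G=Q\operatorname{adj}(B),\qquad H=\operatorname{adj}(B)W,$$

$$Z_G=(t-t^{-1})\sum_{k=2}^n\sum_{a,b<k}G_{ka}\Big(\tfrac12G_{kb}+\sum_{l>k}G_{lb}\Big),$$

$$\begin{aligned}Z_H=\sum_{X^\sigma_{i,j}}\Big[&\tfrac\sigma2(1-T)^2H_{ji}^2-\tfrac\sigma2(1+T)^2H_{jj}^2+\sigma T(H_{ji}H_{ij}+H_{ii}H_{jj})\\&+T(1-t)H_{ji}\big((1+\sigma)H_{jj}+(1-\sigma)H_{ii}\big)\Big]+\det(B)\sum_{u^\sigma_k}\sigma H_{kk}.\end{aligned}$$

**Theorem 1** ([1, Theorem 1]). *The quantity $c^{\frac12}\det(B)$ is the Alexander polynomial $\Delta$ of $K$, normalized by $\Delta(t)=\Delta(t^{-1})$ and $\Delta(1)=1$. The quantity $Z_0=c(Z_G+Z_H)$ is a knot invariant. Both lie in $\mathbb Z[t,t^{-1}]$ and can be computed in polynomial time.*

The simplest earlier treatment we know is the later paper [2] by the same authors. It concerns a variant $\rho_1$ of $Z_0$, which goes back to Rozansky [11] and Overbay [9]. There the $q$-Weyl algebra is replaced by a Green function counting walks on the diagram, but the identities for the individual moves are still verified in Mathematica.

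From [2] we borrow the Green function, the idea that it is unaffected by moves made elsewhere (see also [3, 5]), and the plan of checking the moves on upright diagrams. The walks are a variant of those of Jones [7] and Lin, Tian and Wang [8]. What we believe to be new is formula (4) below, its derivation from $Z_G+Z_H$, and the resulting proof of invariance. The outside results we use are Reidemeister's theorem in the form given by Polyak [10], Fox's description of $\Delta$ [6], and fraction-free elimination [4].

### 1.2 Example: Trefoil

Proposition 1 will show that

$$Z_0=c\sum_{X^\sigma_{i,j}}\sigma T\Big[H_{ji}(H_{ij}-H_{ii})+\big(H_{ii}+(1-T)H_{ji}\big)(H_{jj}-H_{ji})\Big]+c\det(B)\sum_{u_k^\sigma}\sigma H_{kk}.\tag{1}$$

The trefoil diagram of [1] consists of $X^+_{1,5}$, $X^+_{6,2}$, $X^+_{3,7}$ and $u_4^-$. Here $c=t^{-2}$ and $\det B=t^2-t+1$. Only $X^+_{6,2}$ and the cuap contribute to (1), through $H_{26}=t$ and $H_{44}=t-t^2$. We find

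$$Z_0=t^{-2}\big(-t^3(1-t)-(t^2-t+1)(t-t^2)\big)=2t^2-3t+2-t^{-1},$$

which is the value obtained in [1].

## 2 Walks: A local version of the knot invariant

The crossings cut the diagram into *edges*. For a label $a$, let $a^-$ and $a^+$ be points just before and just after it.

**Definition 1.** A *walk* follows the orientation of the diagram. At a crossing $X^\sigma_{i,j}$ it takes one of three steps, with the weights shown:

$$i^-\xrightarrow{\ 1\ }i^+,\qquad j^-\xrightarrow{\ T\ }j^+,\qquad i^-\xrightarrow{\ 1-T\ }j^+.$$

The last step is a *jump*. The weight of a walk is the product of the weights of its steps. For points $a,b$ on edges, $g(a,b)$ is the total weight of the walks of positive length from $a$ to $b$. We put $g_a=g(a,\cdot)$ and $d(a)=g(a,a)$.

Only finitely many walks from $a$ to $b$ have a given number of jumps, so these sums converge in $\mathbb Z[[t-1]]$. We compute in its field of fractions. Moving the base point of a closed walk shows that $d$ is constant on each edge. It vanishes on the first and last edges.

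Since $B=I$ at $t=1$, we may define

$$h=B^{-1}W=H/\det B,\qquad q=(t^{\frac12}-t^{-\frac12})Q=\sum_{X^\sigma_{i,j}}(T-1)(E_{jj}-E_{ij}).$$

**Lemma 1.** *We have $h_{ab}=g(a^+,b^-)$. At a cuap $u_k^\sigma$ the value of $d$ is $h_{kk}$. At a crossing $X_{i,j}^\sigma$,*

$$d(i^+)=h_{ii},\quad d(i^-)=h_{ii}+(1-T)h_{ji},\quad d(j^-)=Th_{jj},\quad d(j^+)=Th_{jj}+(1-T)h_{ji}.\tag{2}$$

*In particular*

$$d(i^-)+d(j^-)=d(i^+)+d(j^+).\tag{3}$$

*Proof.* The $(a,b)$ entry of $S=I+q$ is the weight of the step from $a^-$ to $b^+$. The matrix $N=\sum_{a<n}E_{a,a+1}$ records the passage from $a^+$ to $(a+1)^-$. From $(I-N)W=N$ we get $(I-N)B=I-NS$. Hence

$$h=(I-NS)^{-1}N=N+NSN+NSNSN+\cdots,$$

which is the sum over walks. The values of $d$ follow by splitting off the first or last step of a closed walk. □

**Definition 2.** For a crossing $X=X^\sigma_{i,j}$ and a function $v$ on the diagram, let

$$\xi_X(v)=v(i^-)\big(v(j^-)-v(i^-)\big).$$

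This is a quadratic form in $v$. Set

$$\phi_X=\frac{\sigma T}{1-T}\Big(\xi_X(g_{i^-})-\xi_X(g_{i^+})\Big),\qquad z=\sum_X\phi_X+\sum_{u_k^\sigma}\sigma\,d(u_k^\sigma).\tag{4}$$

At the points $i^-$ and $j^-$ we have $g_{i^-}=g_{i^+}+(1-T)g_{j^+}$. So Lemma 1 gives

$$\phi_X=\sigma T\Big[h_{ji}(h_{ij}-h_{ii})+\big(h_{ii}+(1-T)h_{ji}\big)(h_{jj}-h_{ji})\Big].\tag{5}$$

**Proposition 1.** *$Z_G+Z_H=(\det B)^2z$. Equivalently, (1) holds.*

*Proof.* The matrix $\Gamma=qB^{-1}$ equals $(t^{\frac12}-t^{-\frac12})G/\det B$. It satisfies $\Gamma W=qh$ and $W\Gamma W=h-W$. The diagonal entries of these two identities read

$$\sum_{a<k}\Gamma_{ka}=(qh)_{kk},\qquad\sum_{b<k<l}\Gamma_{lb}=h_{kk}.$$

Therefore

$$\frac{Z_G}{(\det B)^2}=\frac{t+1}{t-1}\sum_k(qh)_{kk}\Big(\tfrac12(qh)_{kk}+h_{kk}\Big).$$

At a cuap $(qh)_{kk}=0$. At a crossing $(qh)_{jj}=(T-1)h_{jj}$ and $(qh)_{ii}=(1-T)h_{ji}$. Since $\frac{t+1}{t-1}(T-1)=\sigma(1+T)$, the crossing contributes

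$$\sigma(1+T)\Big(\tfrac{1+T}2h_{jj}^2-\tfrac{1-T}2h_{ji}^2-h_{ji}h_{ii}\Big).$$

For either sign of $\sigma$, the last crossing term of $Z_H/(\det B)^2$ can be written as

$$(1-T)h_{ji}\big(\sigma(Th_{jj}+h_{ii})+Th_{jj}-h_{ii}\big).$$

Adding up and comparing with (5), the total contribution of $X$ to $(Z_G+Z_H)/(\det B)^2$ is

$$\phi_X+(1-T)h_{ji}(Th_{jj}-h_{ii}).$$

By (2) the second term equals $\frac12\big(d(i^+)^2+d(j^+)^2-d(i^-)^2-d(j^-)^2\big)$. Its sum over all crossings telescopes to zero along the knot. The cuap terms agree by Lemma 1. □

## 3 Colourings and Reidemeister moves

In this section we prove the following.

**Theorem 2.** *$z$ is a knot invariant.*

Let a disc meet the diagram in a tangle. A *colouring* of the tangle is a function $v$ that is constant on its edges and obeys the Alexander colouring rule at each crossing:

$$v(i^+)=v(i^-),\qquad v(j^+)-v(i^-)=T\big(v(j^-)-v(i^-)\big).$$

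The coefficients in this rule are the weights of Definition 1. Iterating the rule shows that a colouring is determined by its values at the incoming ends, and these values are arbitrary. They are sent to the values at the outgoing ends by the *transfer matrix*, whose entries are the total weights of the walks through the disc.

For a point $a$ of the tangle, split the restriction of $g_a$ to the tangle as

$$g_a=g_a^0+v_a,$$

where $g^0_a$ counts the walks that stay in the disc and $v_a$ counts those that leave it.

**Lemma 2.**

1. *Each $v_a$ is a colouring. It depends only on the edge of the tangle containing $a$, and at each crossing*
$$v_{i^-}=v_{i^+}+(1-T)v_{j^+},\qquad v_{j^-}=Tv_{j^+}.$$
2. *Replace the tangle by another with the same transfer matrix. Then $g(a,b)$ is unchanged for all $a,b$ outside the open disc. In particular the terms of $z$ coming from outside the disc are unchanged, and so are the incoming values of $v_o$ for each outgoing end $o$.*

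*Proof.* For part 1, split off the last step of a walk to get the colouring rule, and the first step to get the displayed rule. For part 2, cut each walk at the boundary of the disc and sum over the pieces inside. □

*Proof of Theorem 2.* Any two long diagrams of $K$ are related by compactly supported planar isotopies and oriented Reidemeister moves. By [10, Theorem 1.2] it suffices to use the moves of types 1 and 2 and the single type 3 move with three positive crossings.

**Planar isotopy.** Suppose two upright diagrams are planar isotopic. They have the same $\phi_X$ and the same $d$. The cuap term of $z$ is $\sum_e\operatorname{rot}(e)\,d(e)$, where $\operatorname{rot}(e)$ is the signed number of cuaps on the edge $e$. During the isotopy each crossing makes some whole number $m$ of turns. This adds $m$ to $\operatorname{rot}$ on its two incoming edges and subtracts $m$ on its two outgoing edges. By (3), $z$ is unchanged.

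We may therefore draw each Reidemeister move in any upright way we like. In each case we will see that the transfer matrix is preserved. By Lemma 2, only the terms inside the disc then need to be compared.

**Reidemeister 1.** Draw the curl on an upward strand, with one crossing $X=X^\sigma_{i,j}$ and one cuap. Constant functions are colourings, so the transfer matrix is $1$. Below, $a$ ranges over $\{i,j\}$.

If the overpass comes first, the loop runs from $i^+$ to $j^-$ and its cuap has sign $-\sigma$. Tracing walks back along the loop gives $h_{aj}-h_{ai}=\delta_{ai}$, so $\phi_X=\sigma Th_{ji}$ by (5). On the loop, $d=g(i^+,i^-)=g(j^-,i^-)=Th_{ji}$. So $\phi_X$ cancels the cuap term.

If the underpass comes first, the loop runs from $j^+$ to $i^-$ and its cuap has sign $\sigma$. Now $h_{ai}=\delta_{aj}+Th_{aj}+(1-T)h_{ai}$, that is, $T(h_{aj}-h_{ai})=-\delta_{aj}$. By (5) and (2), $\phi_X=-\sigma d(i^-)$, which again cancels the cuap term.

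**Reidemeister 2.** Let the over strand run straight up from $\iota$ to $o$. It meets first $X=X^\sigma_{i,j}$ and then $X'$, of sign $-\sigma$. In a colouring, the under colour minus the over colour is multiplied by $T$ at $X$ and by $T^{-1}$ at $X'$. So, whichever way the under strand runs, the transfer matrix is the identity and $\xi_{X'}=T\xi_X$ on colourings.

The prefactor of $X'$ in (4) is $\frac{-\sigma T^{-1}}{1-T^{-1}}=\frac{\sigma}{1-T}$. With $v_a$ in place of $g_a$, the sum $\phi_X+\phi_{X'}$ therefore telescopes to

$$\frac{\sigma T}{1-T}\big(\xi_X(v_\iota)-\xi_X(v_o)\big).$$

This is zero, because cutting walks at their first exit from the disc gives $v_\iota=v_o$. It remains to account for $g^0$ and the cuaps.

If the strands are parallel, draw them without cuaps. No walk inside the disc returns to a crossing, so $g^0$ contributes nothing and we are done.

If they are antiparallel, draw the under strand as a hairpin with both ends pointing slightly upward. It has one cuap, of sign $-\sigma$. The move pushes the tip of the hairpin, with the cuap, under the other strand. The under strand then meets $X'$ before $X$, and the cuap lies on the edge containing $j^-$. The value of $d$ at the outgoing end of the under strand is unchanged by Lemma 2, and after the move it is $d(j^+)$. So the cuap term increases by

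$$\sigma\big(d(j^+)-d(j^-)\big).$$

Only two walks inside the disc enter into $\phi_X+\phi_{X'}$. They go from $i^-$ and from $i^+$ to $j^-$ by jumping at $X'$, and each has weight $1-T^{-1}$. Together they add

$$\frac{\sigma T}{1-T}(1-T^{-1})\big(g(i^-,i^-)-g(i^+,i^-)\big)=\sigma\big(d(i^+)-d(i^-)\big).$$

The two changes cancel by (3).

**Reidemeister 3.** Draw both sides as positive braids. There are no cuaps, and no walk inside the disc returns to a crossing, so we may replace $g_a$ by $v_a$ in (4). Number the strands $1,2,3$ from uppermost to lowermost and put $\tau=1-t$. The crossings come in the order $12,13,23$ on the left side and $23,13,12$ on the right side.

Identify a colouring with its incoming values $(x_1,x_2,x_3)$. On both sides its outgoing values are

$$(x_1,\quad tx_2+\tau x_1,\quad t^2x_3+t\tau x_2+\tau x_1),$$

so the transfer matrices agree. By Lemma 2, the colourings $p_1,p_2,p_3$ given by $v_o$ at the three outgoing ends are the same on both sides. Introduce the quadratic forms

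$$\alpha=x_1(x_2-x_1),\qquad\beta=x_1(x_3-x_2),\qquad\gamma=x_2(x_3-x_2).$$

We read off $\xi_X$ by following the colouring rule up the braid, and $v_{i^\pm}$ by following Lemma 2 down.

| side | $X$ | $\xi_X$ | $v_{i^-}$ | $v_{i^+}$ |
|---|---|---|---|---|
| left | $12$ | $\alpha$ | $p_1+\tau p_2+\tau p_3$ | $p_1+t\tau p_3$ |
| left | $13$ | $\alpha+\beta$ | $p_1+t\tau p_3$ | $p_1$ |
| left | $23$ | $t\tau\beta+t^2\gamma$ | $p_2+\tau p_3$ | $p_2$ |
| right | $23$ | $\gamma$ | $t(p_2+\tau p_3)$ | $tp_2$ |
| right | $13$ | $\alpha+t\beta$ | $p_1+\tau p_2+\tau p_3$ | $p_1+\tau p_2$ |
| right | $12$ | $\alpha$ | $p_1+\tau p_2$ | $p_1$ |

All six prefactors equal $t/\tau$, so we compare the sums of $\xi_X(v_{i^-})-\xi_X(v_{i^+})$. On both sides the $\alpha$ terms telescope to $\alpha(p_1+\tau p_2+\tau p_3)-\alpha(p_1)$. The $\gamma$ terms agree by homogeneity. For the $\beta$ terms we need

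$$\beta(p_1+t\tau p_3)-\beta(p_1)+t\tau\big(\beta(p_2+\tau p_3)-\beta(p_2)\big)=t\big(\beta(p_1+\tau p_2+\tau p_3)-\beta(p_1+\tau p_2)\big).$$

Write $\beta(u+v)=\beta(u)+\beta(u,v)+\beta(v)$ with $\beta(\cdot,\cdot)$ bilinear. Since $t+\tau=1$, both sides equal $t\tau\,\beta(p_1+\tau p_2,p_3)+t\tau^2\beta(p_3)$. □

## 4 Connection to the Alexander polynomial

We use Fox's description of $\Delta$ [6]. Take a Wirtinger presentation of the knot group with $n+1$ generators and $n$ relations. Its abelianized Fox derivatives with respect to all but one of the generators form a matrix whose determinant is $\pm t^k\Delta$ for some $k\in\mathbb Z$.

**Proposition 2.** *$c^{\frac12}$ is an integer power of $t$, and $c^{\frac12}\det B=\Delta$.*

*Proof.* Let $y_0$ be the meridian at the start of the knot and $y_b$ the meridian at $b^+$. There is one Wirtinger relation for each label. It is $y_j=y_{i-1}^\sigma y_{j-1}y_{i-1}^{-\sigma}$ at the underpass of $X_{i,j}^\sigma$, and $y_b=y_{b-1}$ at every other label. The Fox derivatives of the $b$-th relation with respect to $y_1,\dots,y_n$ form the $b$-th column of $I-NS=(I-N)B$. Since $\det(I-N)=1$, we get $\det B=\pm t^k\Delta$.

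The sign is $+$ because $B=I$ at $t=1$. By symmetry $\Delta'(1)=0$, so

$$k=(\det B)'(1)=-\operatorname{tr}(WQ)\big|_{t=1}=\sum_{X^\sigma_{i,j},\ i>j}\sigma.$$

Next we need Whitney's formula [12] for the rotation number,

$$\sum_{u^\sigma_l}\sigma=\sum_{X^\sigma_{i,j}}\sigma\operatorname{sgn}(i-j).$$

It holds because the difference of the two sides is preserved by crossing changes and by the moves of Section 3, and these turn any diagram into a straight line. Consequently the signs of all crossings and cuaps add up to $2k$, and $c=t^{-2k}$. □

## 5 Properties of $Z_0$

*Proof of Theorem 1.* Proposition 2 identifies $c^{\frac12}\det B$ with $\Delta$. By Proposition 1 we then have $Z_0=\Delta^2z$, which is a knot invariant by Theorem 2. The entries of $B$ and $H$ lie in $\mathbb Z[t,t^{-1}]$, so formula (1) shows that $Z_0$ does too.

Every entry of $B$ is $0$, $1$, $t^{\pm1}$ or $\pm(t^{\pm1}-1)$. So every minor of the matrix $(tB\mid W)$ is a polynomial of degree at most $2n$ with coefficients of absolute value at most $2^nn!$. The leading principal minors are nonzero, since $B=I$ at $t=1$. Fraction-free Gauss–Jordan elimination [4] therefore finds $\det B$ and $H$ with $\mathcal O(n^3)$ ring operations and exact divisions, and every entry it stores is, up to sign, one of these minors. Formula (1) takes $\mathcal O(n)$ further operations. All the polynomials involved have polynomial size, so the total time is polynomial in $n$. □

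The proof of Theorem 1 is now complete. We end this section by showing that it also covers the invariance theorem of [2]. Let $\rho_1$ be the quantity defined there, whose normalization differs from that of the $\rho_1$ in [1].

For an upright diagram $D$, let $D^r$ be obtained by a half turn of space about the $x$-axis followed by reversal of the orientation. This is an upright diagram of the reverse knot, with the same crossing signs and edge rotation numbers.

**Proposition 3.** *$\rho_1(D^r)=t\Delta\Delta'-Z_0(D)$.*

*Proof.* Let $\tilde g$ be the Green function of [2], and let $O,U$ be the incoming over and under edges of a crossing of $D^r$. After applying the $g$-rules of [2, Lemma 3], the definition of $\rho_1$ reads

$$\rho_1/\Delta^2=\sum_XR_X-\sum_e\operatorname{rot}(e)\big(\tilde g_{ee}-\tfrac12\big),$$

$$R_X=\sigma\Big(\tilde g_{UO}\big(2\tilde g_{UU}-1+(1-T)\tilde g_{UO}-\tilde g_{OU}\big)-\tilde g_{OO}\big(\tilde g_{UU}-1+(1-T)\tilde g_{UO}\big)-\tfrac12\Big).$$

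The walks counted by $\tilde g$ on $D^r$ are our walks on $D$ run backwards, with the empty walk included. Hence $\tilde g_{ee}=1+d(e)$ and

$$\tilde g_{OO}=1+d(j^+),\quad\tilde g_{UU}=1+h_{ii},\quad\tilde g_{UO}=h_{ji},\quad\tilde g_{OU}=Th_{ij}+(1-T)h_{ii}.$$

Substituting and using (2) and (5) gives $R_X=-\phi_X+\sigma(Th_{ji}-h_{ii}-\frac12)$. Also

$$t(\log\det B)'=-\operatorname{tr}(h\,tq')=\sum_X\sigma T(h_{ji}-h_{jj}).$$

Combining these with Proposition 2 and (2), we obtain

$$\rho_1/\Delta^2=-z+t\Delta'/\Delta+\sum_X\sigma\big(d(j^-)-d(i^+)\big).$$

To see that the last sum vanishes, give the regions an Alexander numbering, increasing by one from the left to the right of each edge. Let $\nu(e)$ be the number to the left of $e$. At a crossing,

$$\nu(j^-)=\nu(i^+)=\nu(i^-)+\sigma=\nu(j^+)+\sigma.$$

By (3), the summand is then the total of $\nu d$ on the incoming edges minus its total on the outgoing edges. So the sum telescopes to zero. □

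## 6 Summary and outlook

We wrote the contribution of a crossing to $Z_0$ as a difference of two values of the quadratic form $\xi_X$. Invariance then came down to telescoping sums, the conservation law (3), two short computations for curls, and one identity valid for every quadratic form. It would be interesting to know whether the two-variable invariant $\theta$ of [3] has a similar description.
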